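\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pit}{\pi_1^{\mathrm{temp}}}
\newcommand{\pip}{\pi_1^{\mathrm{temp},(p')}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
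\DeclareMathOperator{\dv}{div}

\title{Anabelian reconstruction of the analytic skeleton\\ by cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gaulhiac's theorem that the \emph{tempered fundamental group} of an \emph{analytically anabelian} Berkovich curve determines its \emph{analytic skeleton}, functorially and with its open edges. The tempered group tells which groups of automorphisms of a finite cover fix a vertex. Cyclic covers with very small non-split locus turn this information into the skeleton. The proof uses neither semi-graphs of anabelioids, nor a classification of compact subgroups, nor the structure of the fundamental groups of algebraic curves.

\medskip
\noindent\textbf{Keywords:} anabelian geometry, Berkovich curves, tempered fundamental group, skeleton, Kummer torsors.
\end{abstract}

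\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous donnons une preuve courte du théorème de Gaulhiac selon lequel le squelette d'une courbe analytiquement anabélienne se lit sur son groupe tempéré. Elle repose sur un critère de point fixe et sur la construction de revêtements cycliques à petit support.
\end{abstract}

\tableofcontents

\section*{Introduction}

A Berkovich curve has finite étale covers, and it has topological covers, which are those of a graph. André's \emph{tempered fundamental group} \cite{And} combines the two: it governs the topological covers of all finite étale covers. For many curves this group is known to determine the graph itself. This article is concerned with the mechanism:
\begin{center}
\textit{Which covers does one need in order to see the skeleton of a curve in its tempered group?}
\end{center}

Let $k$ be a complete, algebraically closed, non-trivially valued non-archimedean field, of residue characteristic exponent $p$. The \emph{analytic skeleton} $S^\an(X)$ of a quasi-smooth $k$-analytic curve $X$ is what remains of $X$ once all open discs are removed. It may be infinite, and it may have \emph{open edges}, attached at one end only. Deleting these leaves the \emph{truncated skeleton} $S^\an(X)^\natural$.

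\subsubsection*{Results of Mochizuki, Lepage and Gaulhiac}

For a hyperbolic algebraic curve, the skeleton is the dual semi-graph of the stable reduction. This case was settled first.

\begin{thm}[Mochizuki, {\cite[Corollary 3.11]{M1}}]
An isomorphism between the geometric tempered groups of two hyperbolic curves over $\overline{\Q}_p$ gives rise, functorially, to an isomorphism between the dual semi-graphs of their stable reductions.
\end{thm}

For Mumford curves, Lepage went on to recover the lengths of the edges \cite{L1} and the whole Berkovich topological space \cite{L2}. Gaulhiac \cite{Gau} removed the assumption that the curve is algebraic. He introduced \emph{analytically hyperbolic} curves (Definition \ref{hyp}) and, among them, \emph{analytically anabelian} curves (Definition \ref{anab}), and proved Theorems A and B below.

His proof attaches to the curve a semi-graph of anabelioids, and compares its covers with those of the curve. The vertex groups are identified with completed surface groups by Grothendieck's theorem, which rests on lifting to characteristic zero and on the Riemann existence theorem. This allows him to check the five hypotheses of Mochizuki's general theorem \cite[Theorem 3.7, Corollary 3.9]{M1}, which describes the maximal compact subgroups and their intersections. Open edges need a further argument on commensurators.

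\subsection*{Contents of the article}

We prove Gaulhiac's two statements without any of these steps. Isomorphisms of groups are always isomorphisms of topological groups.

\begin{thmA}
If $X_1$ and $X_2$ are $k$-analytically anabelian curves, every isomorphism $\varphi:\pit(X_1)\iso\pit(X_2)$ induces an isomorphism of semi-graphs
\[\overline\varphi:S^\an(X_1)\iso S^\an(X_2).\]
The assignment $\varphi\mapsto\overline\varphi$ respects composition and sends inner automorphisms to the identity.
\end{thmA}

\begin{thmB}
If $X_1$ and $X_2$ are only $k$-analytically hyperbolic, every isomorphism between their tempered groups, or between the prime-to-$p$ versions of these groups, induces in the same functorial way an isomorphism $S^\an(X_1)^\natural\iso S^\an(X_2)^\natural$.
\end{thmB}

We fix one prime $\ell\neq p$ and work in the tower of $\ell$-covers. The tempered group is used for a single purpose: it decides whether a group of automorphisms of one finite cover fixes a vertex (Proposition \ref{temp}). The geometric ingredient is that, high enough in the tower, each vertex is the entire non-split locus of a $\mu_\ell$-torsor, and each edge nearly so (Proposition \ref{small}). These torsors separate stabilizers, detect adjacency, and prevent fixed points from escaping to infinity when the skeleton is infinite. Our prerequisites are the structure theory of analytic curves, the Kummer theory of discs and annuli, the basic properties of tempered covers, and elementary facts on algebraic curves and trees.

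Several ideas come from earlier work. Letting finite groups act on trees, and reaching a cusp through a closed edge of a wild cover, are due to Mochizuki \cite{M1}. So are the devices of raising the genus of the components and of telling stabilizers apart by suitable covers; our Corollary \ref{sep} is an analogue of \cite[Proposition 1.2]{M2}. The inverse limit of the semi-graphs of a tower is a familiar object of combinatorial anabelian geometry \cite{HM}, and cyclic covers that single out one component of a stable curve appear in Yang's work \cite{Yan}. Proposition \ref{glue} is a form of Ducros's description of torsors by harmonic cochains \cite{D1}, \cite[5.2.4]{D2}, which Gaulhiac applies to cusps. What we add is the direct argument of Section \ref{s3}, which shows that these torsors suffice for the whole reconstruction.

Section \ref{s1} fixes the language of semi-graphs. Section \ref{s2} recalls the prerequisites and sets up the tower. Section \ref{s3} constructs the torsors, then recovers the truncated skeleton and finally the open edges.

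\section{Semi-graphs and fixed points}\label{s1}

\begin{defi}
A \emph{semi-graph} $\Gamma$ has vertices and edges. Each edge has two \emph{branches} (it is then \emph{closed}) or one (it is then \emph{open}), and each branch abuts to a vertex, called an \emph{endpoint} of the edge. We write $\Gamma^\natural$ for $\Gamma$ without its open edges. A \emph{cell} is a vertex or an edge. For a cell $c$, we let $\overline c$ be the set consisting of $c$ and, if $c$ is an edge, its endpoints.
\end{defi}

We identify a locally finite semi-graph with its realization, in which an open edge and its endpoint form a half-line. A \emph{line} in $\Gamma$ is a closed subspace homeomorphic to a circle or to $\R$. An action is \emph{without inversion} if no element exchanges the two branches of an edge.

\begin{lem}\label{tree}
Let a group $E$ act without inversion on a tree $T$, and let $F$ be a normal subgroup of finite index acting freely on the vertices. A subgroup $H$ of $E/F$ fixes a vertex of $F\backslash T$ if and only if it is the image of a finite subgroup of $E$.
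\end{lem}

\begin{proof}
A finite subgroup of $E$ fixes a vertex of $T$ \cite[I.4.3]{Ser}, so its image fixes a vertex of $F\backslash T$. Conversely, suppose that $H$ fixes the image of a vertex $t$. Each element of $H$ then has exactly one lift fixing $t$, and these lifts form a subgroup isomorphic to $H$.
\end{proof}

We shall also use freely that a filtered inverse limit of non-empty finite sets is non-empty.

\section{Analytic curves and their towers of skeletons}\label{s2}

Fix a prime $\ell\geqslant5$ different from $p$, and identify $\mu_\ell(k)$ with $\Z/\ell$. A \emph{curve} is a non-empty, connected, separated, quasi-smooth $k$-analytic curve; it may have a boundary $\partial X$. Discs and annuli are open.

\subsection{Skeleton, triangulations and nodes}

The facts (F1)--(F5) below are the standard structure theory of curves. For (F3) see \cite[Theorems 6.3.2 and 6.3.5]{Ber} and \cite[3.6.30--31]{D2}. For the others see \cite{D2}, especially 1.6.13, \S\S4.2--4.3, 4.5.4 and 5.1.11--14.

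A point $x$ of type $2$ has a \emph{residue curve} $\Cr_x$, the smooth projective $\widetilde k$-curve with function field $\widetilde{\mathscr H(x)}$. Its genus is the \emph{genus} $g(x)$ of $x$. Points of other types have genus $0$, as do all points of discs and annuli.

\begin{itemize}
\item[(F1)] The directions of $X$ at a point $x$ of type $2$ correspond bijectively to all but finitely many closed points of $\Cr_x$. The remaining points are called \emph{missing}; there are some if and only if $x\in\partial X$. Every non-zero rational function on $\Cr_x$ is the reduction $\widetilde h$ of a function $h$ invertible near $x$ with $|h(x)|=1$. The slope of $-\log|h|$ in the direction $a$ is $\ord_a\widetilde h$.

\item[(F2)] A finite étale morphism $Y\to X$ preserves the types of points, and $\partial Y$ is the preimage of $\partial X$. If $y\mapsto x$ are of type $2$, the finite morphism $\Cr_y\to\Cr_x$ is compatible with directions, and a point of $\Cr_y$ is missing if and only if its image is. In particular $g(y)\geqslant g(x)$.

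\item[(F3)] A $\mu_\ell$-torsor on a disc is trivial. On an annulus with coordinate $t$ it is isomorphic to $z^\ell=t^m$ for a unique $m\in\Z/\ell$, its \emph{invariant}. If $h$ is invertible and $|h/t^m|$ is constant, the torsor $z^\ell=h$ has invariant $m$.
\end{itemize}

A \emph{pseudo-annulus} is the union of an increasing sequence of annuli, each a subannulus $\{r<|t|<s\}$ of the next. Its skeleton is an open interval. By (F3), torsors on it are still classified by an invariant in $\Z/\ell$, which can be read on any subannulus and changes sign with the orientation. A non-trivial torsor is again a pseudo-annulus, whose skeleton is the preimage of that of the base and maps homeomorphically onto it.

\begin{defi}
A \emph{triangulation} of $X$ is a non-empty closed discrete set $V$ of points of type $2$ such that each component of $X\setminus V$ is a relatively compact disc or a pseudo-annulus. Its \emph{skeleton} $\Gamma$ is the union of $V$ and the skeletons of these pseudo-annuli.
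\end{defi}

\begin{itemize}
\item[(F4)] The skeleton $\Gamma$ is a locally finite semi-graph with vertex set $V$, and a deformation retract of $X$. Each $v\in V$ has a basis of open neighbourhoods $\Omega$ such that $\Omega\setminus\{v\}$ is a disjoint union of disc components of $X\setminus V$ and of finitely many annuli, one in each remaining direction.

\item[(F5)] The set $S^\an(X)$ is a locally finite topological graph containing the boundary points and the points of positive genus. These points, and those of valence at least $3$, are its \emph{nodes}; they form a set $\Sigma_X$. A node outside $\partial X$ is of type $2$. A point of $X$ which is not a node has a disc or an annulus as a neighbourhood. If $\Sigma_X$ is non-empty and consists of points of type $2$, it is a triangulation with skeleton $S^\an(X)$.
\end{itemize}

Given a triangulation, let $\Gamma^+$ be obtained from $\Gamma$ by attaching to each vertex $v$ one formal open edge for each missing point of $\Cr_v$. The branches of $\Gamma^+$ at $v$ are thus points of $\Cr_v$. We call them the \emph{marked points} and write $n(v)$ for their number. The unmarked points correspond to the disc components attached at $v$.

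\begin{defi}[\cite{Gau}]\label{hyp}
A vertex $v$ is \emph{hyperbolic} if $2g(v)-2+n(v)>0$. The curve $X$ is \emph{$k$-analytically hyperbolic} if $\Sigma_X$ is non-empty and consists of hyperbolic points of type $2$. Such a curve is always given the triangulation $\Sigma_X$.
\end{defi}

\subsection{Kummer torsors and their supports}

Let $V$ be a triangulation of $X$ with skeleton $\Gamma$. From now on, \emph{torsor} means $\mu_\ell$-torsor, and the group of torsors is written additively. The \emph{support} $\Supp\chi$ of a torsor $\chi$ is the set of cells of $\Gamma$ above which it is not split. By (F4), a topological $\Z/\ell$-cover of $\Gamma$ extends to a torsor on $X$ with empty support.

Near a vertex $v$, a torsor $\chi$ is given by $z^\ell=h$, and we may scale $h$ so that $|h(v)|=1$. Let $\chi_v$ be the class of $\widetilde h$ in $\widetilde k(\Cr_v)^\times$ modulo $\ell$-th powers. It has an order $\ord_a\chi_v\in\Z/\ell$ at each point $a$. If $\chi_v=1$, the torsor is split above $v$ by Hensel's lemma. Otherwise $v$ has a single preimage, whose residue curve is the Kummer cover of $\Cr_v$ defined by $\chi_v$.

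\begin{prop}\label{glue}
A family of classes $f_v\in\widetilde k(\Cr_v)^\times/\ell$, for $v\in V$, is of the form $(\chi_v)$ for some torsor $\chi$ if and only if:
\begin{enumerate}
\item[(i)] $\ord_af_v=0$ at every unmarked point $a$ of $\Cr_v$;
\item[(ii)] $\ord_af_v+\ord_bf_w=0$ whenever $a\in\Cr_v$ and $b\in\Cr_w$ are the two branches of a closed edge.
\end{enumerate}
An edge with a branch $a\in\Cr_v$ belongs to $\Supp\chi$ if and only if $\ord_a\chi_v\neq0$.
\end{prop}

\begin{proof}
On a small annulus in the direction $a$ at $v$, choose a coordinate whose absolute value decreases away from $v$. By (F1) and (F3), the torsor $z^\ell=h$ has invariant $\ord_a\widetilde h$ there. This proves the last assertion. It also shows that (i) and (ii) are necessary, since torsors on discs are trivial and the two branches of an edge give it opposite orientations.

Conversely, lift each $f_v$ to a function $h_v$, invertible on a neighbourhood $\Omega_v$ as in (F4), with the $\Omega_v$ pairwise disjoint. On $\Omega_v$ take the torsor $z^\ell=h_v$. On each disc component of $X\setminus V$ not contained in any $\Omega_v$, take the trivial torsor. On each pseudo-annulus component, take the torsor whose invariant is prescribed by its branches, which is possible by (ii). On every annulus where two of these open sets overlap, the two torsors have the same invariant, so we can choose an isomorphism between them. There are no triple overlaps, so they glue.
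\end{proof}

\begin{coro}\label{exist}\leavevmode
\begin{enumerate}
\item Any set of vertices of positive genus is the support of a torsor $\chi$ for which all the $\ord_a\chi_v$ vanish.
\item For any line $L$ of $\Gamma^+$, there is a torsor $\chi$ with support $L\cap\Gamma$ such that $\ord_a\chi_v\neq0$ at every branch $a\in\Cr_v$ of $L$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) At each of the given vertices, choose a divisor $D$ whose class has order $\ell$ in the Jacobian, and $f_v$ with $\dv f_v=\ell D$. This function is not an $\ell$-th power.

(2) Orient $L$. If it enters $v$ through $a$ and leaves through $b$, choose $f_v$ with $\dv f_v\equiv[b]-[a]\pmod\ell$. This is possible because $\mathrm{Pic}^0(\Cr_v)$ is divisible.

In both cases put $f_v=1$ at the other vertices and apply Proposition \ref{glue}.
\end{proof}

\subsection{The tower of $\ell$-covers}

Let $P=P(X)$ be the maximal pro-$\ell$ quotient of the group classifying finite étale covers of $X$. An open subgroup $U\subseteq P$ defines a connected cover $X_U\to X$, called an \emph{$\ell$-cover}. These are exactly the finite towers of connected torsors. We have $P(X_U)=U$, so the torsors on $X_U$ are the \emph{characters} of $U$, that is, the continuous homomorphisms $U\to\Z/\ell$.

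\begin{lem}\label{pull}
The preimage of $V$ is a triangulation of $X_U$, whose skeleton $\Gamma_U$ is the preimage of $\Gamma$. Each edge of $\Gamma_U$ maps homeomorphically onto an edge with the same number of branches. If $y$ lies above $v\in V$ and $d$ is the degree of $\Cr_y\to\Cr_v$, then
\begin{equation}\label{RH}
2g(y)-2+n(y)=d\,\bigl(2g(v)-2+n(v)\bigr).
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat one torsor. Above a disc it is a union of discs, above a pseudo-annulus it is a union of pseudo-annuli, and it is topologically proper. This gives the first two assertions. With (F2), it also shows that the marked points of $\Cr_y$ are the points above the marked points of $\Cr_v$. The map $\Cr_y\to\Cr_v$ is tame, and unramified at unmarked points by Proposition \ref{glue}(i). So \eqref{RH} is the Riemann--Hurwitz formula.
\end{proof}

\begin{defi}
We put $\hG=\varprojlim_U\Gamma_U$, the limit being taken on the sets of vertices, of edges and of branches. This is a semi-graph, to which we give no profinite topology, and $P$ acts on it. For a cell $c$ of $\hG$, we write $c_U$ for its image in $\Gamma_U$ and $P_c$ for its stabilizer, a closed subgroup of $P$.
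\end{defi}

The fibres of a Galois $\ell$-cover are finite and are permuted transitively by its group. Hence $\Gamma_U=U\backslash\hG$, and for normal $U$ the stabilizer of $c_U$ in $P$ is $UP_c$. In the torsor defined by a character $\chi$ of an open subgroup $U$, the cells above $c_U$ correspond to the cosets of $\chi(U\cap P_c)$. Therefore
\begin{equation}\label{supp}
c_U\in\Supp\chi\iff\chi(U\cap P_c)\neq0 .
\end{equation}

\begin{lem}\label{limit}\leavevmode
\begin{enumerate}
\item The semi-graph $\hG$ has no loop, and at most one edge joins two given vertices.
\item Let $e$ be an edge of $\hG$, and let $A\subset X$ be the pseudo-annulus of its image in $\Gamma$. Then $P_e$ is a conjugate of the image of $P(A)\to P$. It is procyclic and fixes the endpoints of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A cycle of $\hG$ has finitely many cells, so it embeds in some $\Gamma_U$. Its image then lifts to every $\ell$-cover of $X_U$. But it does not lift to a topological $\Z/\ell$-cover with non-trivial monodromy along it.

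(2) In each $\ell$-cover, the edges above the image of $e$ correspond to the components of the preimage of $A$. This gives the description of $P_e$. The pro-$\ell$ group $P(A)$ has a cyclic group of characters, so it is procyclic. Finally, distinct branches of $e$ have distinct images in $\Gamma$, so $P_e$ cannot exchange them.
\end{proof}

\subsection{The tempered fundamental group}

For a connected finite Galois cover $Y\to X$, let $\widetilde Y$ be the universal topological cover of $Y$. With compatible base points,
\[\pit(X)=\varprojlim_Y\Gal(\widetilde Y/X).\]
Keeping only the $Y$ of degree prime to $p$ gives $\pip(X)$. We use the usual Galois correspondence for these groups (\cite[III.1.4 and III.2.1]{And}, \cite{dJ}). The projections onto the discrete groups $\Gal(\widetilde Y/X)$ are surjective, and open subgroups correspond to connected pointed covers dominated by some $\widetilde Y$. An open subgroup of finite index of $\pit(X)$ is the tempered group of the associated finite étale cover.

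Let $\Pi$ be $\pit(X)$ or $\pip(X)$. In both cases $P$ is the pro-$\ell$ completion of the topological group $\Pi$.

\begin{prop}\label{temp}
Let $W$ be an open normal subgroup of $P$, and $H$ a subgroup of $P$. Whether $H$ fixes a vertex of $\Gamma_W$ depends only on the topological group $\Pi$ and on the subgroups $W$ and $H$ of its pro-$\ell$ completion.
\end{prop}

\begin{proof}
Put $Y=X_W$. Let $N$ be the preimage of $W$ in $\Pi$, and $N^\circ$ the kernel of $\Pi\to\Gal(\widetilde Y/X)$. We claim that $N^\circ$ is the smallest open normal subgroup of $N$ with torsion-free quotient. The group $N/N^\circ$ is the fundamental group of $\Gamma_W$, so it is free. Conversely, in a Galois tempered cover of $Y$ the stabilizers of points are finite. If its group is torsion-free they are trivial, so the cover is topological \cite[III.2.1.9]{And} and is dominated by $\widetilde Y$. This proves the claim.

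The preimage of $\Gamma_W$ in $\widetilde Y$ is a tree, on which $\Pi/N^\circ$ acts over $\Gamma$, hence without inversion. By Lemma \ref{tree}, $H$ fixes a vertex of $\Gamma_W$ if and only if its image in $P/W=\Pi/N$ is the image of a finite subgroup of $\Pi/N^\circ$.
\end{proof}

\section{Anabelian geometry by cyclic covers}\label{s3}

\subsection{Torsors with small support}

In this subsection $X$ is $k$-analytically hyperbolic and $\Gamma=S^\an(X)$.

\begin{lem}\label{genus}
For every vertex $v$ of $\Gamma$, there is a Galois $\ell$-cover whose points above $v$ have genus at least $2$.
\end{lem}

\begin{proof}
We first show that every edge $e$ of $\Gamma^+$ has a lift lying on a line of some $\Gamma_U^+$. Suppose that $e$ itself lies on no line. Then it lies on no circle, so an interior point $m$ of $e$ cuts $\Gamma^+$ into two closed connected halves meeting at $m$. A non-compact half contains a closed half-line starting at $m$, by local finiteness. Hence at least one half is compact.

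If a compact half is a tree, it has a leaf $u\neq m$. Then $n(u)=1$, so $g(u)>0$ by hyperbolicity. Choose one such leaf in each compact half which is a tree, and take a torsor supported on the chosen leaves as in Corollary \ref{exist}(1). Any other compact half contains a circle. Adding a topological torsor, we can arrange that the monodromy is non-trivial along one circle in each such half.

In the resulting cover, $m$ has $\ell$ lifts and the preimage of each compact half is connected. Above a non-compact half the cover is topological. Choose two lifts $m'$ and $m''$ of $m$. Above each compact half, join them by an arc. Above a non-compact half, take the two disjoint lifts of a half-line that start at $m'$ and $m''$. The union of these pieces is a line containing a lift of $e$.

By Corollary \ref{exist}(2) applied to such lines, each marked point of $\Cr_v$ ramifies in a residue curve of some $\ell$-cover. Take a Galois $\ell$-cover dominating these finitely many covers, and let $y$ lie above $v$. Then $\Cr_y\to\Cr_v$ is Galois, of some degree $d$, with ramification index at least $\ell\geqslant5$ above every marked point. So
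\[2g(y)-2\geqslant d\,\bigl(2g(v)-2+\tfrac45\,n(v)\bigr).\]
The right side is positive, because $n(v)\geqslant3$ if $g(v)=0$, and $n(v)\geqslant1$ if $g(v)=1$.
\end{proof}

\begin{prop}\label{small}
Let $c$ be a cell of $\hG$ and $U_0$ an open subgroup of $P$. There are an open subgroup $U\subseteq U_0$ and a character $\chi$ of $U$ such that:
\begin{itemize}
\item if $c$ is a vertex, $\Supp\chi=\{c_U\}$;
\item if $c$ is an edge, $\Supp\chi=\overline{c_U}\cup\{e\}$, where $e$ is another edge with the same image in $\Gamma_{U_0}$ as $c_U$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemmas \ref{genus} and \ref{limit}(1), we may shrink $U_0$ so that the vertices in $\overline{c_{U_0}}$ have positive genus and $c_{U_0}$ is not a loop. Corollary \ref{exist}(1) gives a character of $U_0$ whose support is the set of these vertices. If $c$ is a vertex, we are done.

If $c$ is an edge, let $U$ be the kernel of this character. In $\Gamma_U$, each endpoint of $c_{U_0}$ has one lift, while $c_{U_0}$ has $\ell$ lifts. Let $e\neq c_U$ be one of them. Then $\overline{c_U}\cup\{e\}$ is a line: a circle if $c$ is closed, a copy of $\R$ if $c$ is open. Apply Corollary \ref{exist}(2).
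\end{proof}

Two closed subgroups of $P$ are \emph{commensurable} if their intersection is open in both.

\begin{coro}\label{sep}
Let $c$ and $c'$ be cells of $\hG$. The group $P_c$ is infinite. If $P_{c'}$ contains an open subgroup of $P_c$, then $c'\in\overline c$. In particular, cells with commensurable stabilizers are equal.
\end{coro}

\begin{proof}
Given $U_0$, take $U$ and $\chi$ as in Proposition \ref{small}. By \eqref{supp}, $\chi(U\cap P_c)\neq0$. Thus $P_c$ meets every $U_0$ non-trivially, so it is infinite. If $U_0\cap P_c\subseteq P_{c'}$, then also $\chi(U\cap P_{c'})\neq0$. Hence $c'_U\in\Supp\chi$, and $c'_{U_0}\in\overline{c_{U_0}}$. This holds for all small $U_0$, and $\overline c$ is finite, so $c'\in\overline c$.
\end{proof}

\subsection{Recovering the truncated skeleton}\label{trunc}

Let $X_1$ and $X_2$ be $k$-analytically hyperbolic, with skeletons $\Gamma_1$ and $\Gamma_2$. Let $\varphi$ be an isomorphism between their tempered groups, or between the prime-to-$p$ versions. We use $\varphi$ to identify $P(X_1)$ and $P(X_2)$ with a single group $P$, which acts on both $\hG_1$ and $\hG_2$. By Proposition \ref{temp}, for every open normal subgroup $W$ and every subgroup $H$ of $P$,
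\begin{equation}\label{fix}
H\text{ fixes a vertex of }\Gamma_{1,W}\iff H\text{ fixes a vertex of }\Gamma_{2,W}.
\end{equation}

\begin{thm}\label{main}
There is a unique isomorphism $\alpha:\hG_1^\natural\iso\hG_2^\natural$ such that $P_{\alpha(c)}=P_c$ for every cell $c$. It is $P$-equivariant.
\end{thm}

\begin{proof}
\emph{Vertices.} Let $v$ be a vertex of $\hG_1$. We first find a vertex $w$ of $\hG_2$ with $P_w\subseteq P_v$.

Choose a character $\chi$ of an open subgroup $U$ whose support in $\Gamma_{1,U}$ is $\{v_U\}$, and an open normal subgroup $W_0$ of $P$ contained in $\ker\chi$. By \eqref{fix}, $P_v$ fixes a vertex of $\Gamma_{2,W_0}$. So $P_v\subseteq W_0P_w$ for some vertex $w$ of $\hG_2$. Since $\chi$ is non-zero on $U\cap P_v$ and vanishes on $W_0$, it is non-zero on $U\cap P_w$.

Now keep $w$ fixed. For each open normal subgroup $W\subseteq W_0$ of $P$, let $F_W$ be the set of vertices of $\Gamma_{1,W}$ fixed by $P_w$. It is non-empty by \eqref{fix}. If $u$ is a vertex of $\hG_1$ with $u_W\in F_W$, then $P_w\subseteq WP_u$. So $\chi$ is non-zero on $U\cap P_u$, and $u_U=v_U$ by \eqref{supp}. Thus $F_W$ lies in the fibre above $v_U$, which is finite. An element of $\varprojlim F_W$ is a vertex $v'$ of $\hG_1$ with $P_w\subseteq P_{v'}$ and $v'_U=v_U$. Translating $w$ and $v'$ by an element of $U$, we may assume that $v'=v$, as wanted.

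Exchanging the curves, we get a vertex $v''$ of $\hG_1$ with $P_{v''}\subseteq P_w\subseteq P_v$. Corollary \ref{sep} gives $v''=v$, so $P_w=P_v$. By the same corollary, this equality determines $w$. Setting $\alpha(v)=w$ therefore defines an equivariant map on vertices, which is bijective by symmetry.

\medskip
\emph{Closed edges.} Let $e$ be an edge of $\hG_1$ joining $u$ and $v$. By Proposition \ref{small}, there are arbitrarily small $U$, with $u_U\neq v_U$, having a character $\chi$ whose support in $\Gamma_{1,U}$ contains $e_U$ and has $u_U$ and $v_U$ as its only vertices. View $\chi$ as a torsor on $X_{2,U}$. By \eqref{supp} and the first step, the vertices of its support there are the two distinct vertices $x=\alpha(u)_U$ and $y=\alpha(v)_U$.

Suppose that no edge joins $x$ and $y$. Consider the family equal to $\chi_x$ at $x$ and to $1$ at all other vertices of $\Gamma_{2,U}$. At the endpoints of any edge abutting to $x$ it agrees with the family of $\chi$, so it satisfies the conditions of Proposition \ref{glue}. We obtain a character $\psi$ of $U$ such that $\chi-\psi$ is split above $x$ and $\psi$ is split above $y$. By \eqref{supp}, $\chi-\psi$ vanishes on $U\cap P_u$ and $\psi$ vanishes on $U\cap P_v$. As $P_e\subseteq P_u\cap P_v$, their sum $\chi$ vanishes on $U\cap P_e$. This contradicts $e_U\in\Supp\chi$.

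So the finite set of oriented edges from $\alpha(u)_U$ to $\alpha(v)_U$ is non-empty for arbitrarily small $U$. In the limit, an edge of $\hG_2$ joins $\alpha(u)$ and $\alpha(v)$. The same holds for $\alpha^{-1}$. There are no loops or multiple edges, by Lemma \ref{limit}(1), so $\alpha$ extends uniquely to an isomorphism $\hG_1^\natural\iso\hG_2^\natural$, which is equivariant. Being an equivariant bijection, it preserves the stabilizers of edges too.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\overline\varphi:\Gamma_1^\natural\iso\Gamma_2^\natural$ be the quotient of $\alpha$ by $P$. The uniqueness of $\alpha$ gives compatibility with composition. If $\varphi$ is conjugation by an element $\gamma$, then $\alpha$ is the action of $\gamma$, so $\overline\varphi$ is the identity.
\end{proof}

\subsection{Recovering the open edges}

We now need finite étale covers of arbitrary degree. The next statement is in \cite{Gau}; we deduce it from Lemma \ref{genus}.

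\begin{lem}\label{wild}
Let $X$ be $k$-analytically hyperbolic and $f:X'\to X$ a connected finite étale cover. Then $f^{-1}(\Sigma_X)\subseteq\Sigma_{X'}$, and $X'$ is $k$-analytically hyperbolic.
\end{lem}

\begin{proof}
Let $x'$ lie above a node $v$, and let $Y\to X$ be the cover given by Lemma \ref{genus} for $v$. A component $Y'$ of $Y\times_XX'$ is an $\ell$-cover of $X'$, whose points above $x'$ have genus at least $2$ by (F2). By (F3), an $\ell$-cover of a disc or an annulus has only points of genus $0$. So $x'$ is a node by (F5).

Since $\partial X'\subseteq f^{-1}(\Sigma_X)$, all nodes of $X'$ are of type $2$, and they form a triangulation. Formula \eqref{RH} for $Y'\to X'$ shows that $x'$ is hyperbolic. A node outside $f^{-1}(\Sigma_X)$ is not in the boundary, so it has positive genus or valence at least $3$. Its valence is not zero, as the skeleton is connected and has other vertices. It is therefore hyperbolic as well.
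\end{proof}

\begin{defi}[\cite{Gau}]\label{anab}
Let $X$ be $k$-analytically hyperbolic. The pseudo-annulus $A$ of an edge of $S^\an(X)$ gives a conjugacy class of compact subgroups of $\pip(X)$, the images of $\pip(A)\simeq\widehat\Z^{(p')}$. They are called \emph{vicinal} if the edge is closed and \emph{cuspidal} if it is open.

The curve $X$ is \emph{$k$-analytically anabelian} if it satisfies \emph{vicinal ascendance}: for each cuspidal subgroup $I$, there is a connected finite étale cover $X'\to X$ such that $\pip(X')\to\pip(X)$ maps some vicinal subgroup onto an open subgroup of $I$.
\end{defi}

\begin{proof}[Proof of Theorem A]
Keep the notation of \S\ref{trunc}. We claim that for every open edge $c_1$ of $\hG_1$ there is an open edge $c_2$ of $\hG_2$ whose stabilizer is commensurable with $P_{c_1}$. It suffices to prove this for one edge in each $P$-orbit.

Vicinal ascendance provides a cover $X_1'\to X_1$ for the orbit considered. Let $X_2'\to X_2$ be the cover corresponding to it under $\varphi$. Both $X_i'$ are analytically hyperbolic by Lemma \ref{wild}. Through $\varphi$ they have the same tempered group, hence the same pro-$\ell$ group $P'$ and the same map $\iota:P'\to P$. Project the condition of Definition \ref{anab} to the pro-$\ell$ groups. By Lemma \ref{limit}(2), we get an edge $c_1$ in the orbit and a closed edge $e_1$ of $\hG_1'$ such that
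\[J=\iota(P'_{e_1})\quad\text{is an open subgroup of }P_{c_1}.\]
In particular $J$ is infinite, by Corollary \ref{sep}.

Theorem \ref{main}, applied to $X_1'$ and $X_2'$, gives a closed edge $e_2$ of $\hG_2'$ with $P'_{e_2}=P'_{e_1}$. Its pseudo-annulus in $X_2'$ contains no node. By Lemma \ref{wild} it therefore maps into a component $B$ of $X_2\setminus\Sigma_{X_2}$. So $J$ lies in a conjugate of the image of $P(B)\to P$. As $J\neq1$, the component $B$ is not a disc, and $J\subseteq P_{c_2}$ for some edge $c_2$ of $\hG_2$. A non-trivial closed subgroup of a procyclic pro-$\ell$ group is open. Hence $P_{c_1}$ and $P_{c_2}$ are commensurable. If $c_2$ were closed, the closed edge $\alpha^{-1}(c_2)$ and the open edge $c_1$ would have commensurable stabilizers, contrary to Corollary \ref{sep}. This proves the claim.

By Corollary \ref{sep} the edge $c_2$ is unique; put $\alpha(c_1)=c_2$. This is an equivariant map on open edges. It is bijective by symmetry, since $X_2$ is also analytically anabelian. If $v$ is the endpoint of $c_1$, then $P_{\alpha(v)}=P_v$ contains $P_{c_1}$, hence an open subgroup of $P_{c_2}$. By Corollary \ref{sep}, $\alpha(v)$ is the endpoint of $c_2$.

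We have extended $\alpha$ to an equivariant isomorphism $\hG_1\iso\hG_2$. Its quotient by $P$ is the required isomorphism
\[\overline\varphi:S^\an(X_1)\iso S^\an(X_2).\]
For every cell $c$, the cell $\alpha(c)$ is the only one whose stabilizer is commensurable with the image of $P_c$ under $\varphi$. As there are no loops, this also determines $\alpha$ on branches. Functoriality follows as in the proof of Theorem B.
\end{proof}

\begin{ex}
The proofs never use that $X_1$ and $X_2$ have the same base field, provided that $\ell$ differs from both residue characteristics. Let $K$ be a finite extension of $\Q_p$ whose residue field has $q$ elements. The Drinfeld half-plane $\mathbb P^{1,\an}_{\C_p}\setminus\mathbb P^1(K)$ is analytically hyperbolic, and its skeleton is the regular tree of valence $q+1$. Its prime-to-$p$ tempered group thus determines $q$, hence $p$ and the residue degree of $K$. This is Proposition B of \cite{Gau}.
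\end{ex}

\end{document}
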